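# Hereditarily indecomposable preimages as limits of paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hart, van Mill and Pol proved that each continuum, metrizable or not, is a weakly confluent image of a one-dimensional hereditarily indecomposable continuum of the same weight. We give a short proof of this theorem. We approximate the given continuum by polygonal paths, fold the paths, and obtain the preimage as a limit of the folded paths.

The argument needs no model theory, transfinite induction or fixed-point theorem. It presupposes neither the metric case nor the existence of a nondegenerate hereditarily indecomposable continuum.

## 1. Preliminaries

### 1.1. Continua and paths

All maps are continuous, and a *continuum* is a nonempty connected compact Hausdorff space. A compact Hausdorff space is *hereditarily indecomposable* if any two of its subcontinua are disjoint or comparable by inclusion. A map $Y\to X$ is *weakly confluent* if each subcontinuum of $X$ is the image of some subcontinuum of $Y$.

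A *path* is a map defined on $I=[0,1]$. A *reparametrization* is a map of $I$ onto itself; it need not be monotone. The following fact is classical.

**Lemma 1.1.** *Every reparametrization $r$ is weakly confluent.*

*Proof.* Given $[c,d]\subseteq I$, choose $u$ and $v$ with $r(u)=c$, $r(v)=d$ and $|u-v|$ minimal. By the intermediate value theorem, $r$ maps the interval between $u$ and $v$ onto $[c,d]$. ∎

### 1.2. Dimension and weight

A *partition* between two closed sets is the complement of the union of disjoint open neighbourhoods of these sets. A compact Hausdorff space has covering dimension at most one if and only if for any two pairs $(A_1,B_1)$ and $(A_2,B_2)$ of disjoint closed sets there are partitions $L_j$ between $A_j$ and $B_j$ with $L_1\cap L_2=\emptyset$ [4, 7.2.15]. A nondegenerate continuum has dimension at least one.

A compact Hausdorff space of infinite weight $\kappa$ embeds in $I^\kappa$, and its Hausdorff continuous images have weight at most $\kappa$ [4, 2.3.23 and 3.1.22].

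### 1.3. Hyperspaces

For a compact Hausdorff space $Q$ we write $\mathcal C(Q)$ for the space of its subcontinua with the Vietoris topology. This space is compact Hausdorff. If $H\subseteq Q$ is closed, then $\{K:K\subseteq H\}$ and $\{K:K\cap H\ne\emptyset\}$ are closed in $\mathcal C(Q)$. The relation $\{(K,L):K\subseteq L\}$ is closed in $\mathcal C(Q)^2$.

## 2. A folded cylinder

We obtain hereditary indecomposability and one-dimensionality from a single lifting property.

Let $z:I\to I$ be the zigzag that is linear on each third of $I$ and has
$$z(0)=0,\qquad z(\tfrac13)=\tfrac23,\qquad z(\tfrac23)=\tfrac13,\qquad z(1)=1 .$$
Let $D$ be the closed unit disc in the complex plane, $T$ its boundary circle, and $E=I\times T$. Define
$$p:E\to D,\qquad p(t,w)=z(t)\,w .$$
A *near-lift* of a map $f:K\to D$ is a map $g:K\to E$ such that $|f-p\circ g|<\frac16$ everywhere.

Both features of $p$ have a history. The zigzag expresses the crookedness of Krasinkiewicz and Minc [8], and plays the role of the crooked partition of the square in [5]. For a characterization of hereditary indecomposability by approximate lifting through folds, see Hoehn and Oversteegen [7, Theorem 8]. Collapsing one end of a cylinder in order to lower dimension is a device of Hart and van der Steeg [6].

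**Lemma 2.1.** *Let $K$ be a compact Hausdorff space such that every map $K\to D$ has a near-lift. Then $K$ is hereditarily indecomposable and $\dim K\le1$.*

*Proof.* Let $A$ and $B$ be subcontinua with points $a\in A\setminus B$ and $b\in B\setminus A$; we show that they are disjoint. Take maps $u,v:K\to I$ with $u(a)=v(b)=1$ and $u[B]=v[A]=\{0\}$, and put $f=\frac12(1-u+v)$. Then $f$ maps $K$ into $I\subseteq D$, and
$$f(a)=0,\qquad f\le\tfrac12\text{ on }A,\qquad f\ge\tfrac12\text{ on }B,\qquad f(b)=1 .$$
Let $(t,w)$ be a near-lift of $f$. Comparing moduli gives $|f-z\circ t|<\frac16$. On $A$ we have $z\circ t<\frac23$, so $t$ omits the value $\frac13$ there. Also $z(t(a))<\frac16$, so $t(a)<\frac13$. Since $A$ is connected, $t<\frac13$ on $A$. Symmetrically, $t>\frac23$ on $B$. Hence $A\cap B=\emptyset$.

Next let $(A_1,B_1)$ and $(A_2,B_2)$ be pairs of disjoint closed sets. Take maps $f_j:K\to[-\frac12,\frac12]$ equal to $-\frac12$ on $A_j$ and to $\frac12$ on $B_j$, and let $(t,w)$ be a near-lift of $f_1+if_2$. As $z\ge0$, the function $\operatorname{Re}w$ is negative on $A_1$ and positive on $B_1$, and $\operatorname{Im}w$ is negative on $A_2$ and positive on $B_2$. So the zero sets of these two functions are partitions between the respective pairs. They are disjoint because $|w|=1$. ∎

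A path need not have a near-lift, but it has one if it is allowed to retrace its steps. This is a simple relative of the mountain-climbing theorem [10].

**Lemma 2.2.** *For every path $f:I\to D$ there are a reparametrization $r$ and a path $g:I\to E$ with $|f\circ r-p\circ g|\le\frac1{12}$.*

*Proof.* Choose a polygonal path $h$ in $D\setminus\{0\}$ with $|f-h|\le\frac1{12}$, and put $m=|h|$. It suffices to find a path $(r,t)$ in
$$M=\{(x,y)\in I^2: m(x)=z(y)\}$$
with $r(0)=0$ and $r(1)=1$. For then $g=\bigl(t,(h/m)\circ r\bigr)$ satisfies $p\circ g=h\circ r$.

Let $\varphi_1,\varphi_2,\varphi_3$ be the inverses of the three linear pieces of $z$. Their domains are $[0,\frac23]$, $[\frac13,\frac23]$ and $[\frac13,1]$. Call an interval $(u,v)$ a *crossing* if $m$ maps it into $(\frac13,\frac23)$ and $\{m(u),m(v)\}=\{\frac13,\frac23\}$. Distinct crossings are disjoint, and by uniform continuity there are only finitely many. The rest of $I$ consists of finitely many closed intervals, possibly degenerate, which we call *gaps*.

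On a gap $m$ cannot take both values $\frac13$ and $\frac23$, since a closest pair of points with these values would bound a crossing. So $m$ maps the gap into the domain of $\varphi_1$ or of $\varphi_3$, and $M$ contains the graph of a map defined on the whole gap.

Over the closure of a crossing, $M$ is the union of the graphs of the three maps $\varphi_j\circ m$. The first two meet at the end where $m=\frac23$, and the last two meet at the end where $m=\frac13$. So this entire part of $M$ is path-connected, and it meets the graphs chosen over the two adjacent gaps.

Together these pieces form a path-connected subset of $M$ with points over $0$ and over $1$. ∎

## 3. A space that contains all the preimages

Fix an infinite cardinal $\kappa$. As in [5, Theorems 2.1 and 4.1], we cut a hereditarily indecomposable space out of a product, spending one coordinate on each function in a suitable family. We arrange the coordinates in countably many levels, as is done with the constants in [6, Section 3].

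Regard $E$ as a subset of $\mathbb R^3$. By a *polynomial* on a product of copies of $I$ and $E$ we mean a polynomial in finitely many of the real coordinates, with coefficients in $\mathbb Q+i\mathbb Q$. Put
$$Q_0=I^\kappa,\qquad Q_{n+1}=Q_n\times E^{\mathcal F_n},$$
where $\mathcal F_n$ is the set of polynomials that map $Q_n$ into $D$. By induction $|\mathcal F_n|=\kappa$. Let $\mathcal F$ be the disjoint union of the sets $\mathcal F_n$, and say that the members of $\mathcal F_n$ have *level* $n$. The space
$$Q=I^\kappa\times E^{\mathcal F}$$
is compact Hausdorff and has weight $\kappa$. Let $\pi:Q\to I^\kappa$ and $e_f:Q\to E$, for $f\in\mathcal F$, be the projections.

We view each $f\in\mathcal F$ as a map on $Q$. It does not depend on the coordinates whose level is greater than or equal to its own. Define closed sets
$$Z_f=\bigl\{x\in Q:|f(x)-p(e_f(x))|\le\tfrac1{12}\bigr\},\qquad Z=\bigcap_{f\in\mathcal F}Z_f .$$

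**Lemma 3.1.** *Every closed subspace $K$ of $Z$ is hereditarily indecomposable and has dimension at most one.*

*Proof.* A map $u:K\to D$ extends to a map $\bar u:Q\to D$, by Tietze's theorem. By the Stone–Weierstrass theorem there is a polynomial $f$ within $\frac1{25}$ of $\frac{24}{25}\bar u$. It maps $Q$ into $D$ and involves finitely many coordinates, so we may regard it as a member of $\mathcal F$. Since $|f-\bar u|<\frac1{12}$ and $K\subseteq Z_f$, the restriction of $e_f$ to $K$ is a near-lift of $u$. Now apply Lemma 2.1. ∎

**Lemma 3.2.** *Let $\gamma$ be a path in $I^\kappa$ and let $\mathcal G\subseteq\mathcal F$ be finite. Then there is a path $\Gamma$ in $\bigcap_{f\in\mathcal G}Z_f$ such that $\pi\circ\Gamma=\gamma\circ r$ for some reparametrization $r$.*

*Proof.* Start with any path $\Gamma$ in $Q$ such that $\pi\circ\Gamma=\gamma$, and treat the members of $\mathcal G$ in order of nondecreasing level. To treat $f$, apply Lemma 2.2 to $f\circ\Gamma$ to get $r$ and $g$. Replace $\Gamma$ by $\Gamma\circ r$, and then overwrite its $f$-th coordinate with $g$.

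Neither $f$ nor any function treated earlier depends on that coordinate. So the new path lies in $Z_f$, and still lies in $Z_{f'}$ for every $f'$ treated earlier. Its projection to $I^\kappa$ has only been reparametrized. ∎

## 4. Hereditarily indecomposable preimages

For metric continua the theorem below is due to Maćkowiak and Tymchatyn [9, (19.3)]. Hart, van Mill and Pol proved it in general [5, Theorem 4.4], in two ways. One uses essential maps onto cubes, two theorems of Grispolakis and Tymchatyn, and monotone-light factorization. The other transfers the metric theorem by model theory. Hart and van der Steeg [6] then gave a model-theoretic proof of the metric case and an inverse-limit proof of the general case; theirs is the work closest to ours. Bellamy [2] has a short proof of the weaker statement that every metric continuum is a continuous image of a hereditarily indecomposable one.

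**Theorem 4.1** (Hart, van Mill and Pol). *For every continuum $X$ there are a one-dimensional hereditarily indecomposable continuum $Y$ of the same weight as $X$ and a weakly confluent map of $Y$ onto $X$.*

As usual, weights are taken to be infinite. A one-point space is then dealt with by a constant map on the continuum obtained for $X=I$. So let $X$ be nondegenerate, of weight $\kappa$, and embedded in $I^\kappa$. We shall find $Y$ inside $Z$, and the map will be the restriction of $\pi$.

For a nonempty finite set $S\subseteq\kappa$ put $d_S(x,y)=\max_{\alpha\in S}|x_\alpha-y_\alpha|$. For $\varepsilon>0$, call two subsets of $I^\kappa$ *$(S,\varepsilon)$-close* if each point of either set is at $d_S$-distance at most $\varepsilon$ from some point of the other. Closed sets that are $(S,\varepsilon)$-close for all $S$ and $\varepsilon$ are equal.

The proof has three stages. The polygonal approximation in the first is that of Aarts and van Emde Boas [1]; see also [3, Theorem 3]. The use of an approximating line to secure weak confluence goes back to a lemma of Grispolakis and Tymchatyn, quoted in [5, Section 4.3]. That section also takes limits in a hyperspace, as we do in the last stage.

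*Approximating by a path.* Fix $S$, $\varepsilon$, and a finite family $\mathcal A\subseteq\mathcal C(X)$ with $X\in\mathcal A$. A *chain* is a finite sequence whose successive terms are at $d_S$-distance less than $\varepsilon$. Any two points of a continuum $C\subseteq I^\kappa$ are joined by a chain in $C$, because the points that can be reached from a given one form a clopen subset of $C$. By compactness, $C$ therefore contains a chain that is $(S,\varepsilon)$-close to $C$.

Choose such a chain for each $C\in\mathcal A$, and link these by chains in $X$ to form a single chain. Joining successive terms by line segments gives a path $\gamma$ in $I^\kappa$. For each $C\in\mathcal A$ there is then a closed interval $J_C\subseteq I$ such that $\gamma[J_C]$ is $(S,\varepsilon)$-close to $C$, and we may take $J_X=I$.

*Folding the path.* Let $\mathcal G\subseteq\mathcal F$ be finite, and take $\Gamma$ and $r$ as in Lemma 3.2. By Lemma 1.1 there are closed intervals $J'_C$ with $r[J'_C]=J_C$, where we take $J'_X=I$. The continua $K_C=\Gamma[J'_C]$, for $C\in\mathcal A$, satisfy
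$$K_C\subseteq K_X\subseteq\bigcap_{f\in\mathcal G}Z_f ,$$
and $\pi[K_C]=\gamma[J_C]$ is $(S,\varepsilon)$-close to $C$.

*Passing to the limit.* Consider the following conditions on a point $(Y_C)_{C\in\mathcal C(X)}$ of the compact space $\mathcal C(Q)^{\mathcal C(X)}$, one for each choice of $C$, $f$, $S$ and $\varepsilon$:

1. $Y_C\subseteq Y_X$;
2. $Y_X\subseteq Z_f$;
3. $\pi[Y_C]$ is $(S,\varepsilon)$-close to $C$.

Each condition defines a closed set, by Section 1.3. Indeed, the third says that $Y_C$ lies in one closed set and meets every member of a family of closed sets.

Any finitely many of the conditions can be met at once. Choose $\mathcal A$, $\mathcal G$ and $S$ large enough, and $\varepsilon$ small enough, to account for them all, and put $Y_C=K_C$ for $C\in\mathcal A$ and $Y_C=K_X$ otherwise. By compactness some point $(Y_C)_C$ satisfies all the conditions.

Put $Y=Y_X$. By (3) we have $\pi[Y_C]=C$ for every subcontinuum $C$ of $X$. With (1) this shows that $\pi$ maps $Y$ onto $X$ weakly confluently. By (2) and Lemma 3.1, $Y$ is hereditarily indecomposable and $\dim Y\le1$. Since $Y$ is nondegenerate, $\dim Y=1$. Finally, the weight of $Y$ is at most $\kappa$ because $Y\subseteq Q$, and at least $\kappa$ because $Y$ maps onto $X$. ∎

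**Remark 4.2.** The saving over [6] comes from replacing $X$ by a path before any folding is done. There the continuum itself is pulled back. One must find a component of each zigzag pullback that maps onto the previous continuum, verify weak confluence, and carry these properties through a transfinite inverse sequence that alternates two constructions. Here every intermediate object is a path. Connectedness is automatic, weak confluence reduces to Lemma 1.1, and one appeal to compactness does the rest.
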